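\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[LT inequalities with a positive gradient term]{Lieb--Thirring inequalities with a positive gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nam, and Seiringer and Solovej, improved the constant in the Lieb--Thirring inequality by subtracting a gradient term. We show that in every dimension $d\geq 4$ an explicit gradient term can instead be added to the bound of Read and Schulz, with no loss in the constant and for any magnetic field. It follows that the Lieb--Thirring conjecture holds up to an explicit particle number, which grows faster than exponentially in $d$. For eigenvalue moments of order at least $3/2$ and $d\geq 3$, the sharp constant is unchanged if an explicit fraction of the Hardy potential is subtracted from the Laplacian. We do not settle the conjecture for arbitrary particle number.
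\end{abstract}


\maketitle

The one-particle density matrix of a system of spinless fermions is a trace-class operator $0\leq\gamma\leq 1$ on $L^2(\R^d)$. We write $\rho$ for its density. The inequality of Lieb and Thirring \cite{LT1,LT2} states that
\begin{equation}\label{LT}
\Tr(-\Delta)\gamma\geq C\int_{\R^d}\rho^{1+2/d}
\end{equation}
with $C>0$ independent of the particle number $\Tr\gamma$. Their conjecture is that for $d\geq 3$ one can take $C$ to be the Thomas--Fermi constant $C_d^{\rm TF}=4\pi\frac d{d+2}\Gamma(1+d/2)^{2/d}$. See \cite{FLW} for the history of the problem, and \cite{FGL} for its version at finite particle number.

Nam \cite{Nam} showed that $C$ can be taken arbitrarily close to $C_d^{\rm TF}$ if a large multiple of $\int|\nabla\sqrt\rho|^2$ is subtracted on the right side of \eqref{LT}. Seiringer and Solovej \cite{SS} gave a short proof with a smaller multiple. The gradient expansion of Kirzhnits \cite{Ki} suggests, however, that for $d\geq 3$ this term should have a \emph{positive} coefficient, namely $(d-2)/(3d)$ for slowly varying densities.

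There have been two recent advances. Read and Schulz \cite{RS} found the sharp constant for $d=1$, also for operator-valued potentials. By the lifting argument of Laptev and Weidl \cite{LW}, this gives \eqref{LT} with $C=(3/4)^{1/d}C_d^{\rm TF}$ for all $d$. In \cite{CDL} the conjecture was then proved in all sufficiently high dimensions, together with an asymptotically optimal gradient correction. This is the work closest to ours, and for such dimensions (without magnetic field) its constant is better than the one below. We have not compared our proof with the one in \cite{CDL}, and the auxiliary estimates may overlap. Our aim is a gradient term that is explicit and positive from dimension four on.

For a vector potential $A\in L^2_{\rm loc}(\R^d;\R^d)$ and $\gamma=\sum_i|\psi_i\rangle\langle\psi_i|$ we write
$$
T_A(\gamma)=\sum_i\int_{\R^d}|(-i\nabla+A)\psi_i|^2 ,
$$
so that $T_0(\gamma)=\Tr(-\Delta)\gamma$. We shall prove the following.

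\begin{theorem}\label{thm:main}
Let $d\geq 2$ and
\begin{equation}\label{cd}
c_d=\frac13-\frac 2{3d}\sum_{j=1}^{d-1}\frac1j\,.
\end{equation}
For every $A\in L^2_{\rm loc}(\R^d;\R^d)$ and every trace-class $0\leq\gamma\leq1$ with density $\rho$,
\begin{equation}\label{main}
T_A(\gamma)\geq\left(\frac34\right)^{1/d}C_d^{\rm TF}\int_{\R^d}\rho^{1+2/d}+c_d\int_{\R^d}|\nabla\sqrt\rho|^2 .
\end{equation}
\end{theorem}

We have $c_2=c_3=0$, so for $d\leq3$ the theorem adds nothing to \cite{RS}. For $d\geq4$ the coefficient is positive, starting with $c_4=1/36$. It tends to $1/3$ as $d\to\infty$, as does the Kirzhnits coefficient. A positive gradient term can also be produced by taking a convex combination of \eqref{LT} and the Hoffmann-Ostenhof inequality \cite{HO},
\begin{equation}\label{ho}
T_A(\gamma)\geq\int_{\R^d}|\nabla\sqrt\rho|^2 ,
\end{equation}
which holds with a magnetic field by the diamagnetic inequality. But that costs a factor $1-c_d$ in the first term, while in \eqref{main} nothing is lost.

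The first term in \eqref{main} misses the conjectured bound by a fraction of order $1/d$, and the second term can make up for this.

\begin{corollary}\label{cor}
Let $d\geq 6$ and
\begin{equation}\label{Nd}
\theta_d=\frac{1-(3/4)^{1/d}}{c_d}\,,\qquad N_d=\frac2{d!}\left(\frac{d^2-4}{4\theta_d}\right)^{d/2}.
\end{equation}
Let $A$ and $\gamma$ be as in Theorem~\ref{thm:main}. If $\Tr\gamma\leq N_d$, or if $\int|\nabla\sqrt\rho|^2\geq\theta_d\,T_A(\gamma)$, then
\begin{equation}\label{conj}
T_A(\gamma)\geq C_d^{\rm TF}\int_{\R^d}\rho^{1+2/d}.
\end{equation}
\end{corollary}

Here are some values, rounded down.
$$
\begin{array}{c|ccccc}
d&6&7&8&10&20\\ \hline
c_d&0.079&0.1&0.117&0.144&0.215\\
N_d&6&45&300&1.5\cdot10^4&4\cdot10^{13}
\end{array}
$$
For comparison, \eqref{ho} and the Sobolev inequality alone give \eqref{conj} for up to $4$ particles if $d=10$, and up to $74$ if $d=20$. As $d\to\infty$ we have $d\,\theta_d\to3\ln(4/3)\approx0.86$ and $N_d^{2/d}/d\to e^2/(12\ln(4/3))\approx2.14$.

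For higher moments of the eigenvalues the same proof gives a sharp constant. We use the notation $t_\pm=\max\{\pm t,0\}$ and
$$
L_{\kappa,d}=\frac{\Gamma(\kappa+1)}{(4\pi)^{d/2}\,\Gamma(\kappa+1+d/2)}
$$
for the semi-classical constant. Let $R_1=2/\sqrt3$, and $R_\kappa=1$ for $\kappa\geq3/2$. Finally, let
\begin{equation}\label{ck}
c(\kappa)=\begin{cases}0&\text{if }\kappa\leq2,\\[2pt] \dfrac{\kappa-2}{3(\kappa-1)}&\text{if }\kappa>2,\end{cases}
\qquad c_{\kappa,d}=\frac1d\sum_{j=0}^{d-1}c(\kappa+j/2).
\end{equation}
Since $c(1+j/2)=\frac13(1-2/j)$ for $j\geq2$, we have $c_{1,d}=c_d$ for $d\geq2$.

\begin{theorem}\label{thm:moments}
Let $\kappa=1$ or $\kappa\geq3/2$, and let $U\geq0$ satisfy $\int U|u|^2\leq\int|\nabla u|^2$ for all $u\in H^1(\R^d)$. For every $A\in L^2_{\rm loc}(\R^d;\R^d)$ and $0\leq V\in L^{\kappa+d/2}(\R^d)$,
\begin{equation}\label{moments}
\Tr\left((-i\nabla+A)^2-c_{\kappa,d}\,U-V\right)_-^\kappa\leq R_\kappa L_{\kappa,d}\int_{\R^d}V^{\kappa+d/2}.
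\end{equation}
\end{theorem}

The operator is defined as a form sum, which is possible since $c_{\kappa,d}<1$. For $\kappa\geq3/2$ and $A=0$ the constant in \eqref{moments} is optimal for every such $U$, by Weyl asymptotics. An example is the Hardy potential $U=(d-2)^2/(4|x|^2)$ for $d\geq 3$. For $\kappa\geq3/2$ the coefficient is positive already in three dimensions, where $c_{3/2,3}=1/27$.

Both theorems follow from a one-dimensional inequality. Let $W$ be a smooth, compactly supported function on $\R$ with values in the Hermitian $M\times M$ matrices. We shall use as known that
\begin{equation}\label{known}
\Tr(-\partial_x^2-W)_-^\kappa\leq R_\kappa L_{\kappa,1}\int_\R\Tr W_+^{\kappa+1/2}
\end{equation}
for every $M$. This is proved in \cite{LW} for $\kappa\geq3/2$ and in \cite{RS} for $\kappa=1$. For $\kappa>2$ we improve it as follows.

\begin{proposition}\label{prop}
Let $\kappa=1$ or $\kappa\geq3/2$, and let $W$ and $g$ be smooth, compactly supported functions on $\R$ with values in the Hermitian $M\times M$ matrices. Then
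\begin{equation}\label{oned}
\Tr\left(-\partial_x^2+c(\kappa)(g'+g^2)-W\right)_-^\kappa\leq R_\kappa L_{\kappa,1}\int_\R\Tr W_+^{\kappa+1/2}.
\end{equation}
\end{proposition}

The proof builds on Stubbe's monotonicity in the semi-classical parameter \cite{St}, which comes from the sum rules of Harrell and Stubbe \cite{HS}. That argument discards a non-negative remainder. We keep it, and bound it from below by a multiple of the quantum Fisher information for translations. This dominates the classical Fisher information by a standard Cauchy--Schwarz argument; see \cite{BC}. The first of these two bounds rests on an elementary inequality.

\begin{lemma}\label{lem}
Let $\kappa>2$ and $a>b\geq0$, and put $\xi=\kappa a^{\kappa-1}$ and $\eta=\kappa b^{\kappa-1}$. Then
\begin{equation}\label{mean}
\frac{a^\kappa-b^\kappa}{a-b}\leq\frac{\xi+\eta}2-c(\kappa)\,\frac{(\xi-\eta)^2}{2(\xi+\eta)}\,.
\end{equation}
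\end{lemma}

\begin{proof}
By continuity we may assume $b>0$. The left side is the average of $t=\kappa r^{\kappa-1}$ over $r\in[b,a]$. Equivalently, it is the mean of $t\in[\eta,\xi]$ with respect to the weight $t^{-\beta}$, where $\beta=(\kappa-2)/(\kappa-1)=3c(\kappa)\in(0,1)$. Write $t=\frac12(\xi+\eta)(1+\delta u)$ with $\delta=(\xi-\eta)/(\xi+\eta)\in(0,1)$. Then \eqref{mean} becomes
$$
\int_{-1}^1u\,(1+\delta u)^{-\beta}du\leq-\frac{\beta\delta}3\int_{-1}^1(1+\delta u)^{-\beta}du .
$$
After an integration by parts on the left, this reads
$$
\frac32\int_{-1}^1(1-u^2)(1+\delta u)^{-\beta-1}du\geq\int_{-1}^1(1+\delta u)^{-\beta}du .
$$
Both sides are even power series in $\delta$. With $(\beta)_n=\beta(\beta+1)\cdots(\beta+n-1)$, the coefficients of $\delta^{2k}$ are
$$
\frac{6\,(\beta+1)_{2k}}{(2k+1)!\,(2k+3)}\qquad\text{and}\qquad\frac{2\,(\beta)_{2k}}{(2k+1)!}\,.
$$
Their ratio is $(6k+3\beta)/(2k\beta+3\beta)\geq1$.
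\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
For $\kappa\leq2$ the claim is \eqref{known}. Let $\kappa>2$, $c=c(\kappa)$ and $q=g'+g^2$. By the min-max principle it suffices to prove \eqref{oned} for the operator with Dirichlet conditions on an arbitrary bounded interval $I$. For $s>0$ consider
$$
H_s=s(-\partial_x^2+cq)-W\quad\text{on }L^2(I;\C^M),\qquad F(s)=\Tr(H_s)_-^\kappa .
$$
We claim that $s^{1/2}F(s)$ is non-increasing.

Fix $s$, and let $u_j$ be an orthonormal basis of eigenfunctions of $H_s$ with eigenvalues $E_j$. Put $a_j=(E_j)_-$ and $n_j=\kappa a_j^{\kappa-1}$. Only finitely many of these numbers are non-zero, and hence all the sums below converge absolutely. By analytic perturbation theory $F$ is continuously differentiable, with
\begin{equation}\label{FH}
-F'(s)=\sum_jn_j\left(\|u_j'\|^2+c\,\langle u_j,q\,u_j\rangle\right).
\end{equation}

Let $X_{kj}=\langle u_k,xu_j\rangle$ and $D_{kj}=\langle u_k,u_j'\rangle$. The matrix $X$ is Hermitian, and $D$ is anti-Hermitian because of the boundary conditions. The function $xu_j$ lies in the domain of $H_s$, and $(H_s-E_j)xu_j=-2su_j'$. This gives the sum rules
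\begin{equation}\label{sum}
(E_k-E_j)X_{kj}=-2sD_{kj}\,,\qquad\sum_k(E_k-E_j)|X_{kj}|^2=s .
\end{equation}
We multiply the second one by $a_j^\kappa$, sum over $j$ and symmetrize, obtaining
\begin{equation}\label{sym}
sF(s)=\frac12\sum_{j,k}(a_j^\kappa-a_k^\kappa)(E_k-E_j)|X_{kj}|^2 .
\end{equation}
Since $0\leq(a_j-a_k)(E_k-E_j)\leq(E_k-E_j)^2$, Lemma~\ref{lem} implies that
$$
(a_j^\kappa-a_k^\kappa)(E_k-E_j)\leq\left(\frac{n_j+n_k}2-c\,\frac{(n_j-n_k)^2}{2(n_j+n_k)}\right)(E_k-E_j)^2 ,
$$
with the convention $0/0=0$. (If $a_j=a_k$, the left side vanishes and the right side is non-negative.) We insert this in \eqref{sym}, and use the first identity in \eqref{sum} together with $\sum_k|D_{kj}|^2=\|u_j'\|^2$. The result is
\begin{equation}\label{gain}
\frac{F(s)}{2s}\leq\sum_jn_j\|u_j'\|^2-c\,J,\qquad J=\sum_{j,k}\frac{(n_j-n_k)^2}{2(n_j+n_k)}|D_{kj}|^2 .
\end{equation}

To bound $J$ from below, let $G_{kj}=\langle u_k,gu_j\rangle$, which is a Hermitian matrix. An integration by parts gives
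\begin{align*}
-\sum_jn_j\langle u_j,g'u_j\rangle&=2\re\sum_{j,k}n_j\overline{G_{kj}}D_{kj}=\re\sum_{j,k}(n_j-n_k)\overline{G_{kj}}D_{kj}\\
&\leq J+\sum_{j,k}\frac{n_j+n_k}2|G_{kj}|^2=J+\sum_jn_j\langle u_j,g^2u_j\rangle .
\end{align*}
In other words, $-J\leq\sum_jn_j\langle u_j,q\,u_j\rangle$. By \eqref{FH} and \eqref{gain} we therefore have $F(s)/(2s)\leq-F'(s)$, which proves the claim.

For $0<s<1$ we now apply \eqref{known} to the potential $W/s-cq$. Since Dirichlet conditions raise the eigenvalues,
$$
F(1)\leq s^{1/2}F(s)\leq L_{\kappa,1}\int_\R\Tr(W-scq)_+^{\kappa+1/2}.
$$
Letting $s\to0$ gives \eqref{oned}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:moments}]
We apply Proposition~\ref{prop} in one coordinate after another, as in \cite{LW}, but in dual form. For $\kappa\geq1$, $b>0$ and $t\geq0$ let
$$
\Phi_{\kappa,b}(t)=\sup_{v\geq0}\left(tv-bv^\kappa\right).
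$$
For $\kappa>1$ this is a multiple of $t^{\kappa/(\kappa-1)}$. For $\kappa=1$ it vanishes if $t\leq b$ and is infinite otherwise.

Let $\K$ be a separable Hilbert space and $\psi_1,\dots,\psi_N\in H^1(\R;\K)$. Consider the operators $\omega=\sum_i|\psi_i\rangle\langle\psi_i|$ on $L^2(\R;\K)$ and $\nu(x)=\sum_i|\psi_i(x)\rangle\langle\psi_i(x)|$ on $\K$. Let $g$ be a smooth, compactly supported function with values in the bounded self-adjoint operators on $\K$. We first show that, for $\kappa=1$ or $\kappa\geq3/2$,
\begin{equation}\label{dual}
\sum_i\|\psi_i'\|^2+c(\kappa)\int_\R\Tr\,(g'+g^2)\nu+\Tr\Phi_{\kappa,b}(\omega)\geq\int_\R\Tr\Phi_{\kappa+1/2,\tilde b}(\nu),
\end{equation}
where $\tilde b=bR_\kappa L_{\kappa,1}$.

Suppose that $\K=\C^M$, and let $H$ be the operator in \eqref{oned}. If $w_i$ and $f_i$ are the non-zero eigenvalues of $\omega$ and corresponding orthonormal eigenfunctions, then
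$$
-\Tr H\omega\leq\sum_i\left(\Phi_{\kappa,b}(w_i)+b\,\langle f_i,Hf_i\rangle_-^\kappa\right)\leq\Tr\Phi_{\kappa,b}(\omega)+b\Tr H_-^\kappa
$$
by Jensen's inequality. By Proposition~\ref{prop}, the left side of \eqref{dual} is thus at least
$$
\int_\R\Tr\left(W\nu-\tilde b\,W_+^{\kappa+1/2}\right).
$$
Since $\nu\in L^1\cap L^\infty$, this expression is continuous in $W\in L^{\kappa+1/2}$. We may therefore take for $W$ the maximizing multiple of $\nu^{1/(\kappa-1/2)}$, and obtain \eqref{dual}.

For general $\K$, let $\Pi$ run through finite-rank projections increasing to the identity, and apply \eqref{dual} to $\Pi\psi_i$ and $\Pi g\Pi$. The first two terms converge by dominated convergence. The third satisfies $\Tr\Phi_{\kappa,b}(\Pi\omega\Pi)\leq\Tr\Phi_{\kappa,b}(\omega)$ by the min-max principle. Fatou's lemma applies to the right side. This proves \eqref{dual}.

Now let $\gamma=\sum_{i=1}^N|\psi_i\rangle\langle\psi_i|$ be an operator on $L^2(\R^d)$ with $T_A(\gamma)$ and $\Tr\Phi_{\kappa,1}(\gamma)$ finite. For $1\leq n\leq d$ define
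$$
\gamma_n(x_1,\dots,x_n)=\sum_i|\psi_i(x_1,\dots,x_n,\cdot\,)\rangle\langle\psi_i(x_1,\dots,x_n,\cdot\,)|
$$
on $L^2(\R^{d-n})$, so that $\gamma_d=\rho$. Put $\gamma_0=\gamma$, $b_n=R_\kappa L_{\kappa,n}$ and
$$
S_0=\Tr\Phi_{\kappa,1}(\gamma),\qquad S_n=\int_{\R^n}\Tr\Phi_{\kappa+n/2,\,b_n}(\gamma_n)\,dx_1\cdots dx_n .
$$

Fix $n$ and a real function $g\in C_c^\infty(\R^d)$. We remove $A_n$ by the gauge transformation $\tilde\psi_i=e^{i\chi}\psi_i$, where $\chi$ is the integral of $A_n$ in the $n$-th variable from $0$ to $x_n$. On almost every line in this direction $\chi$ and $\psi_i$ are locally absolutely continuous, and $|\partial_n\tilde\psi_i|=|(-i\partial_n+A_n)\psi_i|$. For almost every $(x_1,\dots,x_{n-1})$ we can hence regard $\tilde\psi_i$ as an element of $H^1(\R;L^2(\R^{d-n}))$. Multiplication by $e^{i\chi}$ commutes with $g$, and it does not change the eigenvalues of $\gamma_{n-1}$ or $\gamma_n$. We apply \eqref{dual} with exponent $\kappa_n=\kappa+(n-1)/2$, and integrate over $x_1,\dots,x_{n-1}$. Since $L_{\kappa,n-1}L_{\kappa_n,1}=L_{\kappa,n}$, and $R_{\kappa_n}=1$ for $n\geq2$, this yields
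\begin{equation}\label{step}
\sum_i\|(-i\partial_n+A_n)\psi_i\|^2+c(\kappa_n)\int_{\R^d}(\partial_ng+g^2)\rho+S_{n-1}\geq S_n .
\end{equation}
In particular, all the $S_n$ are finite.

By \eqref{ho} the function $\phi=\sqrt\rho$ lies in $H^1(\R^d)$, and
$$
\int_{\R^d}(\partial_ng+g^2)\rho=\int_{\R^d}(g\phi-\partial_n\phi)^2-\int_{\R^d}(\partial_n\phi)^2 .
$$
The functions $g\phi$ are dense among the real functions in $L^2(\{\phi>0\})$, and $\partial_n\phi$ vanishes almost everywhere on $\{\phi=0\}$. The first integral on the right can thus be made arbitrarily small. Summing \eqref{step} over $n$, we find
$$
T_A(\gamma)+S_0\geq S_d+\sum_{n=1}^dc(\kappa_n)\int_{\R^d}(\partial_n\phi)^2 .
$$
Only the last sum depends on the order of the coordinates. Averaging over their cyclic permutations gives
\begin{equation}\label{general}
T_A(\gamma)+\Tr\Phi_{\kappa,1}(\gamma)\geq\int_{\R^d}\Phi_{\kappa+d/2,\,b_d}(\rho)+c_{\kappa,d}\int_{\R^d}|\nabla\sqrt\rho|^2 .
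\end{equation}

If $\kappa=1$ and $\gamma\leq1$, then $\Phi_{1,1}(\gamma)=0$. Moreover,
$$
\Phi_{1+d/2,\,b_d}(t)=R_1^{-2/d}\,C_d^{\rm TF}\,t^{1+2/d}=(3/4)^{1/d}\,C_d^{\rm TF}\,t^{1+2/d}.
$$
This proves \eqref{main} for $\gamma$ of finite rank. For general $\gamma$ we truncate the spectral decomposition. The truncated densities increase to $\rho$, their square roots converge in $L^2$, and the gradient term is lower semi-continuous under this convergence. Theorem~\ref{thm:main} follows.

For Theorem~\ref{thm:moments}, let $H$ be the operator in \eqref{moments}, and let $u_1,\dots,u_N$ be orthonormal functions in its form domain. Put $a_j=\langle u_j,Hu_j\rangle_-$ and
$$
\gamma=\kappa\sum_{j:\,a_j>0}a_j^{\kappa-1}|u_j\rangle\langle u_j| .
$$
Then $-\Tr H\gamma=\kappa\sum_ja_j^\kappa$ and $\Tr\Phi_{\kappa,1}(\gamma)=(\kappa-1)\sum_ja_j^\kappa$. Using $\int U\rho\leq\int|\nabla\sqrt\rho|^2$ and \eqref{general}, we get
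\begin{align*}
\sum_ja_j^\kappa&=\int_{\R^d}(V+c_{\kappa,d}U)\rho-T_A(\gamma)-\Tr\Phi_{\kappa,1}(\gamma)\\
&\leq\int_{\R^d}\left(V\rho-\Phi_{\kappa+d/2,\,b_d}(\rho)\right)\leq b_d\int_{\R^d}V^{\kappa+d/2}.
\end{align*}
Since $N$ and the $u_j$ are arbitrary, the negative spectrum of $H$ is discrete and \eqref{moments} holds.
\end{proof}

It remains to deduce Corollary~\ref{cor}. We may assume that $T_A(\gamma)$ is finite. If $\int|\nabla\sqrt\rho|^2\geq\theta_dT_A(\gamma)$, the gradient term in \eqref{main} is at least $(1-(3/4)^{1/d})\,T_A(\gamma)$. Moving it to the left side gives \eqref{conj}.

For the other case we use the sharp Sobolev inequality \cite[Thm.~8.3]{LL}, whose constant is
$$
\sigma_d=\pi d(d-2)\left(\frac{\Gamma(d/2)}{\Gamma(d)}\right)^{2/d}=\frac{d^2-4}4\left(\frac2{d!}\right)^{2/d}C_d^{\rm TF}.
$$
Together with H\"older's inequality it gives
$$
\int_{\R^d}|\nabla\sqrt\rho|^2\geq\sigma_d\,\|\rho\|_{d/(d-2)}\geq\sigma_d\,(\Tr\gamma)^{-2/d}\int_{\R^d}\rho^{1+2/d}.
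$$
By \eqref{Nd} we have $\sigma_dN_d^{-2/d}=\theta_dC_d^{\rm TF}$. For $\Tr\gamma\leq N_d$ the gradient term in \eqref{main} is therefore at least $(1-(3/4)^{1/d})\,C_d^{\rm TF}\int\rho^{1+2/d}$, and \eqref{conj} follows again.

\end{document}
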